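\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\bM{\overline{M}}
\def\td{\tilde{\partial}}

\begin{document}

\title[Gluing formula for 2-torsion instanton invariants]
{A short proof of the gluing formula for \\ 2-torsion instanton invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sasahira's formula for the 2-torsion instanton invariant of a 4-manifold split along a homology 3-sphere. We extend the determinant line bundles over the spaces of broken instantons. Admissible sections are then provided by the Tietze extension theorem, and the complex, the relative cycles and the gluing formula all come from one boundary count.
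\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of H. Sasahira's gluing formula for 2-torsion instanton invariants \cite[Theorem 3.26]{S2}.

A. Floer \cite{Fl} associated homology groups with a homology 3-sphere $Y$, and the Donaldson invariants of a 4-manifold $X = X_0 \cup_Y X_1$ are pairings of classes in these groups \cite{D}. K. Fukaya \cite{Fu} enlarged Floer's complex so as to allow surfaces which cross $Y$; see also \cite{BD, DX}. In another direction, R. Fintushel and R. Stern \cite{FS} obtained $\Z_2$-valued invariants of spin 4-manifolds from a cohomology class $u_1$ introduced by S. K. Donaldson \cite{Dconn}. For non-spin manifolds, the class is due to S. Akbulut, T. Mrowka and Y. Ruan \cite{AMR}, and the resulting invariant $\Psi_X^{u_1}$ to Sasahira \cite{S1}.

In \cite{S2}, Sasahira combined the two constructions. For a loop $\gamma$ in $Y$ he defined groups $I^{(a)}_*(Y;\gamma)$, from a complex which has trivial connections among its generators, and he proved that
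\begin{equation} \label{eq main}
\Psi_X^{u_1}(z) = \langle \Psi_{X_0}^{u_1}(\Sigma_0), \Psi_{X_1}^{u_1}(\Sigma_1) \rangle
\end{equation}
when $z$ is represented by $\Sigma_0 \cup_\gamma \Sigma_1$ and both halves have odd self-intersection. He adapted the method to lens spaces in \cite{S3}. We know of no other proof of (\ref{eq main}). The long part of the argument is the construction of sections of determinant line bundles which are compatible with gluing \cite[\S\S 2.3--2.5]{S2}. It uses inductively chosen covers by images of multiple gluing maps, a special partition of unity, and estimates which compare different gluing maps. The ends of the cut-down moduli spaces are then studied separately for the complex, for the relative invariants and for the formula.

\vspace{2mm}

Our aim is to prove (\ref{eq main}) without this machinery (Theorem \ref{thm main}). We make three changes.

\begin{itemize}
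\item
The determinant lines are put directly on the compact spaces of broken instantons. This takes one compactness lemma for a linear equation. Compatibility with gluing becomes continuity, and the sections exist by the Tietze theorem.

\item
Zeros are counted by mod 2 Euler numbers. Hence the zero sets need not be manifolds, and gluing charts are needed only at once-broken instantons.

\item
The manifolds $X_0$ and $X_1$ are treated as two more generators. A single identity (Proposition \ref{prop boundary}) then says that the boundary operator has square zero, that the relative chains are cycles, and that (\ref{eq main}) holds.
\end{itemize}

The line bundles and the complex are Sasahira's, as are the ideas of the dimension count and of the computations with the trivial connection. We prove everything that we need about them. Several of the tools are familiar elsewhere. Index bundles over compactified moduli spaces, and the adjoining of objects to a flow category, occur in Floer homotopy theory \cite{CJS, L, PS}. Induction over faces is used in \cite{BC}, and Stokes' theorem for spaces which are manifolds only up to codimension one in \cite{KM}. Our linear lemma is of the kind used for coherent orientations in \cite{FH}.

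From gauge theory we quote the definition of $\Psi_X^{u_1}$, the additivity of the index, and the compactness and gluing theorems of ordinary Floer theory (Theorem \ref{thm standard}). We prove (\ref{eq main}) at chain level for every choice of auxiliary data. Thus the invariance statements \cite[Propositions 3.16 and 3.23]{S2} are not needed, and we do not reprove them.

Section \ref{s count} sets up the moduli spaces and the sections and proves the boundary formula. Section \ref{s gluing} reads off the complex, the relative invariants and the gluing formula from it.

\section{Counting broken instantons} \label{s count}

In this section we consider at the same time instantons over the cylinder, over the two halves of $X$, and over $X$ with a long neck. The only analytic point is Proposition \ref{prop bundle}, whose proof is postponed to Subsection \ref{ss proof}.

\subsection{The invariant of a closed manifold} \label{ss closed}

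Let $X$ be a closed, oriented, simply connected, non-spin 4-manifold with $b^+$ positive and even. Let $P$ be a $U(2)$-bundle over $X$ such that $w_2(P) = w_2(X)$, $c_2(P)$ is even, and the moduli space $M_P$ has dimension 3. Connections have a fixed determinant, and gauge transformations have determinant one. For a generic metric, $M_P$ is a closed manifold.

Let $E$ be the rank two bundle associated with $P$, and let $\Sigma$ be an embedded surface representing a class $z$ with $z \cdot z$ even. A connection on $P$ gives two operators.

\begin{itemize}
\item
Take the spin-c structure with first Chern class $-c_1(P)$. The Dirac operator coupled to $E$ has a real part \cite{AMR}. Its index is twice that of the uncoupled operator minus $c_2(P)$, so it is congruent to $c_2(P)$ mod 2.

\item
Take a spin structure on $\Sigma$. The $\bar{\partial}$-operator on $K_\Sigma^{1/2} \otimes E$ has index $\langle c_1(P), z \rangle$, which is congruent to $z \cdot z$ mod 2.
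\end{itemize}

Both indices are even, so the gauge transformation $-1$ acts trivially on the determinant lines, and these descend to $M_P$. Let $\Lambda$ be the first determinant line bundle and $\cL$ the dual of the second. The invariant of \cite{S1} is
\begin{equation} \label{eq def}
\Psi_X^{u_1}(z) = \langle w_1(\Lambda) \, c_1(\cL), [M_P] \rangle = \langle w_3(\Lambda \oplus \cL), [M_P] \rangle \in \Z_2.
\end{equation}

From now on we are in the following situation.

\begin{hypothesis} \label{hyp}
$X = X_0 \cup_Y X_1$, where $Y$ is a homology 3-sphere and each $X_i$ is simply connected with $b^+(X_i) > 0$. The surface $\Sigma$ is cut by $Y$ along a loop $\gamma$ into $\Sigma_0$ and $\Sigma_1$, and the classes $z_i = [\Sigma_i] \in H_2(X_i, Y; \Z) = H_2(X_i;\Z)$ have odd self-intersection.
\end{hypothesis}

In \cite[\S 3.4]{S2} the relative invariants are defined under the stronger assumption $b^+(X_i) > 1$.

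\subsection{Moduli spaces}

Trivialize $P$ and the determinant connection near $Y$, and take the metric and $\Sigma$ to be products there. Put
\begin{gather*}
\hat{X}_0 = X_0 \cup (Y \times [0,\infty)), \qquad \hat{X}_1 = (Y \times (-\infty, 0]) \cup X_1, \\
X^T = X_0 \cup (Y \times [0,T]) \cup X_1.
\end{gather*}
We make the usual small perturbations of the equations, so that flat connections are non-degenerate and moduli spaces are regular. The words ``flat'' and ``instanton'' refer to the perturbed equations.

We consider flat connections on $Y$ modulo gauge transformations of degree zero, so that Floer's grading $\delta$ takes values in $\Z$. Let $\cF$ be the set of irreducible classes. The remaining classes are the trivial connections $\theta_n$ ($n \in \Z$), with $\delta(\theta_n) = 8n$. Adjoin two symbols, and put
\[
\cO = \cF \cup \{ \xi_0, \xi_1 \}.
\]
For flat connections $\rho, \sigma$ we use the following notation.

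\begin{itemize}
\item
$M(\rho, \sigma)$ is the moduli space of non-constant instantons over $Y \times \R$ from $\rho$ to $\sigma$, divided by translations.

\item
$M(\xi_0, \rho)$ and $M(\rho, \xi_1)$ are the moduli spaces over $\hat{X}_0$ and $\hat{X}_1$ with limit $\rho$.

\item
$M(\xi_0, \xi_1) = \bigcup_{T \geq T_0} M_P(X^T) \times \{ T \}$, where $T_0$ is large.
\end{itemize}

All other spaces involving $\xi_0$ or $\xi_1$ are empty. By additivity of the index, $\delta$ extends to $\xi_0, \xi_1$ in such a way that the expected dimension of $M(x,y)$ is
\[
m(x,y) =
\begin{cases}
\delta(x) - \delta(y) - 1 & \text{if $x \in \cO$}, \\
\delta(x) - \delta(y) - 4 & \text{if $x$ is trivial}.
\end{cases}
\]
In particular $m(\xi_0, \xi_1) = 4$.

A {\it broken instanton} from $x$ to $y$ is a sequence $A = (A_1, \dots, A_r)$, $r \geq 1$, where $A_i$ represents a point of $M(\rho_{i-1}, \rho_i)$, and $\rho_0 = x$, $\rho_r = y$. We require that the $A_i$ are in temporal gauge on the cylindrical parts, and that the limit of $A_i$ at $+\infty$ is equal, as a connection, to the limit of $A_{i+1}$ at $-\infty$. We regard $A$ as one connection over the disjoint union $W_A$ of the underlying 4-manifolds.

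Let $\bM(x,y)$ be the set of broken instantons, modulo translations of the pieces over $Y \times \R$, and modulo those gauge transformations which are given on all cylindrical parts by the same degree zero transformation of $Y$. Thus a break at an irreducible connection has no gluing parameter, and a break at a trivial one has a parameter in $SO(3)$. If there are $r_0$ breaks of the second kind, then
\begin{equation} \label{eq dim}
m(x,y) = \sum_{i=1}^r m(\rho_{i-1}, \rho_i) + (r-1) + 3 r_0.
\end{equation}

Let $W_A(l)$ be the compact manifold obtained by cutting off each end of $W_A$ at distance $l$. We write $A^\alpha \to A$ if there are embeddings $W_A(l^\alpha) \to W_{A^\alpha}$ with $l^\alpha \to \infty$, which keep the order of the pieces and are translations on the cylindrical parts, such that:

\begin{enumerate}[(C1)]
\item
$A^\alpha$ converges smoothly to $A$ on each $W_A(l)$.

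\item
Given $\varepsilon > 0$ there is $l$ such that, for large $\alpha$, the complement of $W_A(l)$ in $W_{A^\alpha}$ is a union of tubes, on each of which $A^\alpha$ is $\varepsilon$-close in $C^0$ to one of the flat limits of $A$.
\end{enumerate}

When $A$ lies over some $X^T$, we mean ordinary convergence of the connection and of $T$. This is the usual chain convergence with the gluing parameters retained; (C2) comes from the exponential decay of the curvature along a neck.

\begin{theorem}[Compactness and gluing] \label{thm standard}
Take generic data and a large $T_0$. Suppose that $m(x,y) \leq 4$ and that $x, y$ are not both trivial.
\begin{enumerate}[(1)]
\item
$M(x,y)$ is a smooth manifold of dimension $m(x,y)$ and consists of irreducible connections. It has no boundary, except that $\partial M(\xi_0, \xi_1) = M_P(X^{T_0})$, which may be used for $M_P$ in (\ref{eq def}).

\item
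With the above convergence $\bM(x,y)$ is compact and metrizable, and representatives can locally be chosen continuously.

\item
The points with $r \leq 2$ form an open subset $M'(x,y)$ of $\bM(x,y)$. It is a topological manifold whose boundary is the union of $\partial M(x,y)$ and the strata with $r = 2$.
\end{enumerate}
\end{theorem}

See \cite{Fl} and \cite[Chapters 4--6]{D}, and see \cite[Part 1]{ME} and \cite[\S 3.4]{DME} for compactifications which retain the gluing parameters. Reducible instantons over $\hat{X}_i$ are absent because $w_2(P|_{X_i}) \neq 0$ and $b^+(X_i) > 0$. Bubbling is absent because it lowers the dimension by 8.

For $\rho \in \cF$, concatenation embeds $\bM(x,\rho) \times \bM(\rho,y)$ as a closed subset of $\bM(x,y)$, which we call a {\it face}. There are finitely many faces. By (\ref{eq dim}), a break at $\theta_n$ occurs only when $m(x,y) = 4$, $r = 2$ and $m(x,\theta_n) = m(\theta_n,y) = 0$. The corresponding stratum consists of one copy of $SO(3)$ for each point of the finite set $M(x,\theta_n) \times M(\theta_n,y)$.

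\subsection{Line bundles}

For a broken instanton $A$, let $D_A$ denote either the real Dirac operator over $W_A$, or the $\bar{\partial}$-operator over the surface in $W_A$ formed from the $\Sigma_i$ and cylinders on $\gamma$. The loop $\gamma$ carries the bounding spin structure. On the cylindrical parts $D_A = \partial_t + H_{A(t)}$, where $H_B$ is a self-adjoint elliptic operator over $Y$ or $\gamma$, and $\| H_B - H_{B'} \| \leq \mathrm{const} \, \| B - B' \|_{C^0}$.

Fix $\tau > 0$ smaller than the absolute values of all non-zero eigenvalues of $H_B$ for flat $B$. This is possible since there are finitely many flat connections modulo the full gauge group. We use the weight $e^{\tau t}$ on the cylindrical parts. Equivalently, we conjugate $D_A$ by this weight, and so we assume from now on that
\[
D_A = \partial_t + H_{A(t)} - \tau
\]
there. Over $X^T$ the conjugation does not affect the determinant line. The operator $D_A : L^2_1 \to L^2$ is Fredholm. Its index $i(x,y)$ depends only on the ends and is additive \cite[Chapter 3]{D}. The index is defined for any connection with these ends, and we use subscripts $\Lambda$, $\cL$ to distinguish the two operators.

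Let $a \in \{ 0, 1 \}$ be such that the Chern number $c_2$ of $P|_{X_0}$ relative to $\theta_a$ is even. Define parities $p = p_\Lambda, p_\cL \in \{ 0, 1 \}$ by $p(\xi_0) = p(\xi_1) = 0$ and, for flat $\rho$,
\[
p_\Lambda(\rho) \equiv i_\Lambda(\theta_a, \rho), \qquad p_\cL(\rho) \equiv i_\cL(\theta_0, \rho) + 1 \pmod 2.
\]

\begin{lemma} \label{lem parity}
We have $p_\Lambda(\theta_n) \equiv n - a$ and $p_\cL(\theta_n) = 1$. For both operators, $i(x,y) \equiv p(x) + p(y)$ mod $2$.
\end{lemma}

\begin{proof}
The index formulas of Subsection \ref{ss closed}, applied to $Y \times S^1$ and $\gamma \times S^1$, give $i_\Lambda(\theta_a, \theta_n) \equiv n - a$ and $i_\cL(\theta_0, \theta_n) = 0$. This is the first assertion.

For flat $x, y$ the second assertion is additivity. Close up $X_0$ by a spin 4-manifold and $\Sigma_0$ by a disc, each carrying the trivial connection. The indices over these caps are even, since $E$ is there a sum of two trivial line bundles. Hence the same formulas give $i_\Lambda(\xi_0, \theta_a) \equiv 0$ and $i_\cL(\xi_0, \theta_0) \equiv z_0 \cdot z_0 \equiv 1$. By additivity this settles the case of $x = \xi_0$ and flat $y$. The case $y = \xi_1$ follows, because $i(\xi_0, \xi_1)$ is even.
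\end{proof}

Fix a representative of each class in $\cF$. If $B$ lies in this class, there are two gauge transformations taking the representative to $B$, and they differ by a sign. Let $\kappa_B$ be the real line associated with this principal $\{ \pm 1 \}$-set. The gauge transformation $-1$ acts on it by $-1$, and $\kappa_B \otimes \kappa_B = \R$. For $x, y \in \cO$ and a broken instanton $A$ from $x$ to $y$, with outer limits $A_\pm$, put
\[
\lambda_A = \kappa_{A_-}^{p(x)} \otimes \det D_A \otimes \kappa_{A_+}^{p(y)},
\]
where a factor with exponent zero is omitted. The stabilizer of $A$ is $\{ \pm 1 \}$, and by Lemma \ref{lem parity} it acts trivially on $\lambda_A$. So $\lambda_A$ depends only on $[A] \in \bM(x,y)$.

We write $\Lambda$ for the lines obtained from the Dirac operator, and $\cL$ for the duals of those obtained from $\bar{\partial}$. Over unbroken instantons these are the bundles $\Lambda^{(a)}$ and $\cL^{(1)}$ of \cite[\S\S 3.2, 3.4]{S2}. Over $\partial M(\xi_0,\xi_1)$ they are the bundles in (\ref{eq def}).

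If $A = (A', A'')$ is broken at an irreducible connection, then $D_A = D_{A'} \oplus D_{A''}$, and hence
\begin{equation} \label{eq product}
\lambda_A = \lambda_{A'} \otimes \lambda_{A''}.
\end{equation}
We use the standard sign conventions for determinant lines \cite{Z}, with which these identifications are associative.

\begin{proposition} \label{prop bundle}
Let $x, y \in \cO$ and $m(x,y) \leq 4$.
\begin{enumerate}[(1)]
\item
$\Lambda$ and $\cL$ are line bundles over $\bM(x,y)$, and (\ref{eq product}) is an isomorphism of bundles over each face.

\item
Over each copy of $SO(3)$ coming from a break at $\theta_n$, we have $\Lambda \cong \eta^{\otimes (n-a)}$ and $\cL \cong \eta \otimes \C$, where $\eta$ is the non-trivial real line bundle.
\end{enumerate}
\end{proposition}

We assume this until Subsection \ref{ss proof}.

\subsection{Admissible sections}

Put
\[
L_0 = \emptyset, \quad L_1 = \{ \Lambda \}, \quad L_2 = \{ \cL \}, \quad L_3 = \{ \Lambda, \cL \}.
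\]
Thus $L_k$ is the only subset of $L_3$ of total real rank $k$. Sections $s_\Lambda$, $s_\cL$ of the two bundles give a section $s_k$ of the direct sum of the members of $L_k$.

\begin{definition}
A system of continuous sections $s = s_\Lambda, s_\cL$ over the spaces $\bM(x,y)$ with $x, y \in \cO$ and $m(x,y) \leq 4$ is {\it admissible} if:
\begin{enumerate}[(a)]
\item
$s(A', A'') = s(A') \otimes s(A'')$ on every face.

\item
$s_k$ has no zero on $M(x,y)$ when $m(x,y) < k \leq 3$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem zeros}
Suppose that (a) holds in dimensions at most $m = m(x,y)$, and that (b) holds in dimensions less than $m$. Let $s_k$ vanish at $(A_1, \dots, A_r) \in \bM(x,y)$, where $r \geq 2$ and all breaks are irreducible. Then
\[
k \leq m - (r-1).
\]
If equality holds and $m_i = m(\rho_{i-1}, \rho_i)$, then $L_k$ is the disjoint union of the $L_{m_i}$, and $L_{m_i}$ consists of exactly those members of $L_k$ whose sections vanish at $A_i$.
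\end{lemma}

\begin{proof}
Let $L(i) \subset L_k$ be the set of bundles whose sections vanish at $A_i$. These sets cover $L_k$ by (a), and $L(i)$ has rank at most $m_i$ by (b). Finally $\sum m_i = m - (r-1)$ by (\ref{eq dim}). Both assertions follow.
\end{proof}

\begin{proposition} \label{prop section}
Admissible systems exist. Moreover, any system satisfying (a) and (b) in dimensions at most $3$ extends to an admissible one.
\end{proposition}

\begin{proof}
We use induction on $m = m(x,y)$. Condition (a) prescribes the sections on each face of $\bM(x,y)$, and the prescriptions agree on overlaps by associativity. The union of the faces is closed, so the sections extend over $\bM(x,y)$ by the Tietze theorem for vector bundles. For $m \geq 3$ there is nothing more to do.

For $m = 0$, choose non-zero vectors over the finitely many points. For $m = 1, 2$, condition (b) says just that $s_{m+1}$ has no zero. By Lemma \ref{lem zeros} it has none on the faces, so its zero set is a compact subset of $M(x,y)$. Since the rank exceeds the dimension, a perturbation with compact support in $M(x,y)$ removes the zeros.
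\end{proof}

We recall the mod 2 Euler number. Let $s$ be a continuous section of a real bundle $V$ of rank $k$ over a topological $k$-manifold $N$ without boundary, and suppose that $Z = s^{-1}(0)$ is compact. Define $\# s \in \Z_2$ by evaluating the pull-back of the Thom class on the fundamental class in $H_k(N, N \setminus Z; \Z_2)$. It depends only on $s$ near $Z$, and it is multiplicative for external direct sums. It counts the zeros if they are transverse, and it equals $\langle w_k(V), [N] \rangle$ if $N$ is closed. If $N = \partial N'$ and $(V, s)$ extends over $N'$ with compact zero set $Z'$, then
\begin{equation} \label{eq stokes}
\# s = 0,
\end{equation}
because the fundamental class of $N$ becomes a boundary in $(N', N' \setminus Z')$.

Fix any admissible system. If $x, y \in \cO$ and $0 \leq m = m(x,y) \leq 3$, then $s_m$ has no zero on the faces by Lemma \ref{lem zeros}. So we can put
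\[
\nu(x,y) = \# \big( s_m|_{M(x,y)} \big).
\]
If exactly one of $x, y$ is trivial and $m(x,y) = 0$, let $\nu(x,y)$ be the number of points of $M(x,y)$ mod 2. In all other cases put $\nu(x,y) = 0$.

\subsection{Boundary formula}

Let $R = \Z_2[u,v]/(u^2, v^2)$ with $\deg u = 1$ and $\deg v = 2$. Its monomials are
\[
e_0 = 1, \quad e_1 = u, \quad e_2 = v, \quad e_3 = uv,
\]
and we put $e_k = 0$ for other $k$. Let $\Theta = \{ \theta_n \mid n \equiv a + 1 \bmod 2 \}$, and consider the $R$-module
\[
\tilde{C} = \bigoplus_{x \in \cO} R \, x \ \oplus \ \bigoplus_{\theta \in \Theta} \Z_2 \, \theta,
\]
where $u$ and $v$ annihilate each $\theta$. Define an $R$-linear map $\td : \tilde{C} \to \tilde{C}$ by
\[
\begin{split}
\td x &= \sum_{y \in \cO} \nu(x,y) \, e_{m(x,y)} \, y + \sum_{\theta \in \Theta} \nu(x,\theta) \, \theta \qquad (x \in \cO), \\
\td \theta &= \sum_{y \in \cO} \nu(\theta,y) \, uv \, y \qquad (\theta \in \Theta).
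\end{split}
\]
With the grading given by $\delta$, it has degree $-1$.

\begin{proposition} \label{prop boundary}
We have
\[
\td^2 \xi_0 = \Psi_X^{u_1}(z) \, uv \, \xi_1,
\]
and $\td^2$ vanishes on all the other generators.
\end{proposition}

\begin{proof}
We compute the coefficient of $y$ in $\td^2 x$. If $x, y \in \Theta$, it is zero because $uv$ annihilates $y$. If exactly one of $x, y$ is in $\Theta$, then only products of 0-dimensional spaces contribute. So the coefficient is zero unless $m(x,y) = 1$. In that case it counts the boundary points of the compact 1-manifold $\bM(x,y)$, and it is zero again.

Let $x, y \in \cO$ and $m(x,y) = k + 1$. The coefficient is homogeneous of degree $k$, so we may assume $0 \leq k \leq 3$. The zero set of $s_k$ in $\bM(x,y)$ is compact, and by Lemma \ref{lem zeros} it lies in the manifold $M'(x,y)$. By (\ref{eq stokes}), the Euler numbers of $s_k$ over the parts of $\partial M'(x,y)$ add up to zero. There are three kinds of parts.

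\vspace{2mm}

(i) {\it A product $M(x,\rho) \times M(\rho,y)$ with $\rho \in \cF$.} Let the factors have dimensions $m'$ and $m''$, so that $m' + m'' = k$. If $L_{m'}$ and $L_{m''}$ meet, then $e_{m'} e_{m''} = 0$, and there are no zeros by Lemma \ref{lem zeros}. Otherwise $e_{m'} e_{m''} = e_k$. The lemma then shows that the zero set is $s_{m'}^{-1}(0) \times s_{m''}^{-1}(0)$. It also shows that near this set the sections of the members of $L_{m'}$ are non-zero on the second factor, and those of $L_{m''}$ are non-zero on the first. Dividing by these, we identify $s_k$ with the external sum of $s_{m'}$ and $s_{m''}$. In both cases the Euler number times $e_k$ is
\[
\nu(x,\rho) \, e_{m'} \cdot \nu(\rho,y) \, e_{m''}.
\]

(ii) {\it A copy of $SO(3) = \R P^3$ coming from a break at $\theta_n$.} Here $k = 3$, and Proposition \ref{prop bundle} gives $w_3(\Lambda \oplus \cL) = (n-a) \, w_1(\eta)^3$. So the Euler number is $1$ exactly when $\theta_n \in \Theta$. The total over these parts, times $e_3$, is
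\[
\sum_{\theta \in \Theta} \nu(x,\theta) \, \nu(\theta,y) \, uv.
\]

(iii) {\it The manifold $M_P(X^{T_0})$, when $(x,y) = (\xi_0, \xi_1)$.} The Euler number is $\Psi_X^{u_1}(z)$ by (\ref{eq def}).

\vspace{2mm}

The terms in (i) and (ii) add up to the coefficient of $y$ in $\td^2 x$, and the proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop bundle}} \label{ss proof}

We treat the two operators together. Let $\K = \R$ or $\C$ be the field of scalars. For $\bar{\partial}$, read the surface in $W_A$ in place of $W_A$.

Suppose that $A^\alpha \to A$. We say that $L^2$ sections $f^\alpha$ over $W_{A^\alpha}$ {\it converge} to an $L^2$ section $f$ over $W_A$ if they converge in $L^2$ on each $W_A(l)$ and $\| f^\alpha \| \to \| f \|$. Sums and inner products are continuous for this convergence. The embeddings of $W_A(l)$ are unique up to translations tending to zero, since the Chern-Simons functional is strictly monotone along a piece over $Y \times \R$. So the notion does not depend on the embeddings, and it is gauge invariant.

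\begin{lemma} \label{lem compact}
Let $A^\alpha \to A$. Suppose that $f^\alpha \in L^2_1$ are bounded in $L^2$ and that $D_{A^\alpha} f^\alpha$ converge to $h$. Then a subsequence of the $f^\alpha$ converges to some $f \in L^2_1$ with $D_A f = h$. The same holds for the adjoint operators.
\end{lemma}

\begin{proof}
There is $c > 0$ such that, for all flat $B$ and all $f \in L^2_1$ over the cylinder,
\[
\| (\pm \partial_t + H_B - \tau) f \|^2 = \| \partial_t f \|^2 + \| (H_B - \tau) f \|^2 \geq 4c^2 \| f \|^2.
\]
By (C2), if $l$ and then $\alpha$ are large, we therefore have $\| D_{A^\alpha} f \| \geq c \| f \|$ for all $f$ vanishing on $W_A(l)$. Apply this to $\beta f^\alpha$, where $\beta$ is $0$ on $W_A(l)$ and $1$ outside $W_A(2l)$, with $0 \leq \beta \leq 1$ and $|\nabla \beta| \leq 2/l$. We obtain
\[
c \, \limsup_{\alpha \to \infty} \| f^\alpha \|_{L^2(W_{A^\alpha} \setminus W_A(2l))}
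\leq \| h \|_{L^2(W_A \setminus W_A(l))} + \frac{\mathrm{const}}{l}.
\]
By the interior elliptic estimate and Rellich's lemma, a subsequence converges in $L^2$ on every $W_A(l)$ to some $f \in L^2$ with $D_A f = h$, and then $f \in L^2_1$. The right hand side above tends to zero as $l \to \infty$, so $\| f^\alpha \| \to \| f \|$. The proof for the adjoints is the same.
\end{proof}

With this lemma, the usual construction of a determinant line bundle works near a broken instanton $A$. Choose continuous representatives over a neighborhood of $[A]$.

First note that a compactly supported section over $W_A$ extends to a continuous family of sections over a neighborhood. Indeed, on each piece over $Y \times \R$, mark a time at which the Chern-Simons functional takes a non-critical value. A nearby broken instanton takes this value at exactly one time on its cylindrical parts, and this time varies continuously. We transplant the section by the translation which matches the marked times. On the pieces over $\hat{X}_0$ and $\hat{X}_1$ no marking is needed.

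Since compactly supported sections are dense, there are continuous families $h_1, \dots, h_q$ which span the cokernel of $D_A$ at $A$. They span the cokernel at all nearby points. Otherwise we would have $A^\alpha \to A$ and unit vectors in $\ker D_{A^\alpha}^*$ orthogonal to all $h_j$, and Lemma \ref{lem compact} would produce such a vector at $A$. Hence the spaces
\[
K = \Big\{ (f, b) \in L^2_1 \oplus \K^q \ \Big| \ D f + \sum_j b_j h_j = 0 \Big\}
\]
have constant dimension $d = i(x,y) + q$ near $A$. By Lemma \ref{lem compact}, a sequence in $K$ which is bounded in $L^2 \oplus \K^q$ and lies over a convergent sequence of connections has a subsequence converging in $K$.

Take $d$ continuous families in $L^2 \oplus \K^q$ such that the inner products with them define a map $\pi : K \to \K^d$ which is an isomorphism at $A$. The compactness property, applied to unit vectors, shows that $\pi$ is uniformly bounded below near $A$. So $\pi$ is an isomorphism there. The same property shows that $\pi^{-1}$ is continuous, since all subsequential limits must have the prescribed image under $\pi$. Thus $K$ is a vector bundle, whose topology is given by our convergence.

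We topologize $\det D$ by the standard isomorphism
\[
\det D \cong \det K \otimes (\det \K^q)^*.
\]
Adding $q'$ further families gives an exact sequence of vector bundles
\[
0 \longrightarrow K \longrightarrow K_+ \longrightarrow \K^{q'} \longrightarrow 0.
\]
So the topology does not depend on the families, and therefore not on the representatives. Over unbroken instantons it is the usual one. The lines $\kappa_{A_\pm}$ are locally trivial, since the limits $A_\pm$ vary continuously. Hence $\lambda$ is a line bundle. Over a face we may use the union of families chosen for the two factors. Then $K$ is the direct sum of the corresponding bundles, so (\ref{eq product}) is continuous. This proves (1).

For (2), let $(A', A'')$ be broken at $\theta_n$. Its copy of $SO(3)$ consists of the points $[gA', A'']$, where $g$ runs over the stabilizer $SU(2)$ of the common limit. Choose non-zero vectors
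\[
\omega' \in \kappa_{A_-}^{p(x)} \otimes \det D_{A'}, \qquad \omega'' \in \det D_{A''} \otimes \kappa_{A_+}^{p(y)}.
\]
Then $g \mapsto g\omega' \otimes \omega''$ trivializes the pull-back of $\lambda$ to $SU(2)$. (If $x = \xi_0$, extend $g$ over $X_0$ in any way. Different extensions give gauge equivalent results.) Replacing $g$ by $-g$ multiplies this vector by
\[
(-1)^{p(x) + i(x,\theta_n)} = (-1)^{p(\theta_n)}.
\]
So $\lambda \cong \eta^{\otimes p(\theta_n)} \otimes \K$, and Lemma \ref{lem parity} gives (2). \qed

\begin{remark} \label{rem compare}
The gluing map for determinant lines in \cite[\S 2.5]{S2} sends a tuple of kernel elements to the sum of their cut-offs, plus a correction which tends to zero as the necks grow. So the glued element converges to the tuple in the above sense. Hence the compatibility with gluing in \cite[Definition 2.7]{S2}, with the weight conjugated away, is continuity on $\bM(x,y)$ together with (a). The admissible sections of \cite{S2} are therefore those of ours for which $s_m$ is also transverse in dimension $m \leq 3$, and for them $\nu(x,y)$ is the number of zeros counted there. A further compactly supported perturbation in the proof of Proposition \ref{prop section} achieves this transversality.
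\end{remark}

\section{Floer homology and the gluing formula} \label{s gluing}

In this section we separate $\xi_0$ and $\xi_1$ from the other generators of $\tilde{C}$. The rest of the proof is algebra.

\subsection{The complex}

Let $C \subset \tilde{C}$ be the submodule generated by $\cF \cup \Theta$. Since $\xi_0$ does not occur in the image of $\td$, we can write
\[
\td c = \partial c + \varphi(c) \, \xi_1 \qquad (c \in C)
\]
with $R$-linear maps $\partial : C \to C$ and $\varphi : C \to R$. As $\td \xi_1 = 0$, Proposition \ref{prop boundary} gives
\begin{equation} \label{eq complex}
\partial \circ \partial = 0, \qquad \varphi \circ \partial = 0.
\end{equation}
The part $C_j$ of degree $j$ has a basis consisting of the $e_k \rho$ with $\delta(\rho) = j - k$, together with $\theta_n$ if $j = 8n$ and $\theta_n \in \Theta$. By Remark \ref{rem compare}, $(C, \partial)$ is the complex of \cite[Definition 3.10]{S2}.

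\begin{definition}
$I^{(a)}_*(Y;\gamma) = H_*(C, \partial)$.
\end{definition}

The complex $(\bar{C}, \partial')$ of $\bar{Y}$ is obtained from the same moduli spaces and sections by reversing time. It has the same generators, with $\rho$ in degree $-\delta(\rho) - 3$ and $\theta_n$ in degree $-8n$, and
\[
\partial' \sigma = \sum_{\rho \in \cF} \nu(\rho,\sigma) \, e_{m(\rho,\sigma)} \, \rho + \sum_{\theta \in \Theta} \nu(\theta,\sigma) \, \theta,
\qquad
\partial' \theta = \sum_{\rho \in \cF} \nu(\rho,\theta) \, uv \, \rho.
\]

\begin{remark}
Reversing time changes the sign of $\tau$, but this does not matter. It multiplies $\det D_A$ by the lines $(\det \ker H_{A_\pm})^{\pm 1}$. It also changes $p(\rho)$ by $\dim \ker H_\rho$, since $\dim \ker H_{\theta_n}$ is even. The two changes cancel in $\lambda_A$, up to one fixed line for each $\rho \in \cF$.
\end{remark}

Define a perfect pairing $C_j \otimes \bar{C}_{-j} \to \Z_2$ by
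\[
\langle e_k \rho, e_{3-k} \rho \rangle = 1, \qquad \langle \theta, \theta \rangle = 1,
\]
all other pairs of basis elements being orthogonal. Thus for $r, r' \in R$, the number $\langle r\rho, r'\rho \rangle$ is the coefficient of $uv$ in $rr'$. The formulas for $\partial$ and $\partial'$ show at once that
\[
\langle \partial c, c' \rangle = \langle c, \partial' c' \rangle.
\]
So $\partial' \circ \partial' = 0$, and we get the pairing
\[
I^{(a)}_j(Y;\gamma) \otimes I^{(a)}_{-j}(\bar{Y};\gamma) \longrightarrow \Z_2.
\]

\subsection{Relative invariants}

Put $j = \delta(\xi_0) - 1$. The relative chains of \cite[\S 3.4]{S2} are
\[
\begin{split}
\psi_0 &= \sum_{\rho \in \cF} \nu(\xi_0,\rho) \, e_{m(\xi_0,\rho)} \, \rho + \sum_{\theta \in \Theta} \nu(\xi_0,\theta) \, \theta \ \in \ C_j, \\
\psi_1 &= \sum_{\rho \in \cF} \nu(\rho,\xi_1) \, e_{m(\rho,\xi_1)} \, \rho + \sum_{\theta \in \Theta} \nu(\theta,\xi_1) \, \theta \ \in \ \bar{C}_{-j}.
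\end{split}
\]
Since $m(\xi_0,\xi_1) = 4$, we have $\td \xi_0 = \psi_0$, and so
\begin{equation} \label{eq psi0}
\td^2 \xi_0 = \partial \psi_0 + \varphi(\psi_0) \, \xi_1.
\end{equation}
Checking on the basis, we also have
\begin{equation} \label{eq psi1}
\langle c, \psi_1 \rangle = \text{the coefficient of $uv$ in $\varphi(c)$} \qquad (c \in C).
\end{equation}

\begin{proposition}
The chains $\psi_0$ and $\psi_1$ are cycles.
\end{proposition}

\begin{proof}
We have $\partial \psi_0 = 0$ by (\ref{eq psi0}) and Proposition \ref{prop boundary}. By (\ref{eq complex}) and (\ref{eq psi1}), $\langle c, \partial' \psi_1 \rangle = \langle \partial c, \psi_1 \rangle = 0$ for all $c$.
\end{proof}

\begin{definition}
$\Psi_{X_0}^{u_1}(\Sigma_0) = [\psi_0] \in I^{(a)}_j(Y;\gamma)$ and $\Psi_{X_1}^{u_1}(\Sigma_1) = [\psi_1] \in I^{(a)}_{-j}(\bar{Y};\gamma)$.
\end{definition}

\subsection{Gluing formula}

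We can now prove the main theorem.

\begin{theorem}[Sasahira] \label{thm main}
Let $X = X_0 \cup_Y X_1$ be a closed, oriented, simply connected 4-manifold with $b^+(X)$ even, split along a homology 3-sphere $Y$ into simply connected, non-spin pieces with $b^+(X_i) > 0$. Let $P$ be as in Subsection \ref{ss closed}. Let $\Sigma_i \subset X_i$ be compact oriented surfaces bounded by a loop $\gamma \subset Y$, whose classes $z_i$ have odd self-intersection, and put $z = z_0 + z_1$. Then, for all generic metrics and perturbations and all admissible sections,
\[
\Psi_X^{u_1}(z) = \langle \Psi_{X_0}^{u_1}(\Sigma_0), \Psi_{X_1}^{u_1}(\Sigma_1) \rangle.
\]
\end{theorem}

\begin{proof}
By (\ref{eq psi0}) and Proposition \ref{prop boundary}, $\varphi(\psi_0) = \Psi_X^{u_1}(z) \, uv$. By (\ref{eq psi1}), this says that $\langle \psi_0, \psi_1 \rangle = \Psi_X^{u_1}(z)$.
\end{proof}

\end{document}
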